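\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uinf}{\mathcal{U}_q(\widehat{\mathfrak{sl}_\infty})}
\newcommand{\Utor}{\mathcal{U}_q(\mathfrak{sl}_{N,\mathrm{tor}})}
\newcommand{\Uz}{\mathcal{U}_\zeta(\mathfrak{gl}_k)}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cH}{\mathcal{H}}

\title{Folding, quantum toroidal algebras\\ and quantum groups at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

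\begin{document}
\maketitle

\begin{abstract}
Hernandez's folding map sends the $q$-character of a simple $\Uinf$-module to a sum of $q$-characters of simple $\Utor$-modules. We determine this sum. Although $q$ is generic, the answer for snake modules is governed by the quantum group $\Uz$ at a primitive $N$-th root of unity $\zeta$: the multiplicities are sums of products of two decomposition numbers of Weyl modules and a Littlewood--Richardson coefficient. For an arbitrary simple module, they are given by a product in the affine symmetric group. The main tool is a $t$-deformation of the folding map, which is a twisted trace.

We deduce that, in each level, the $q$-characters of almost all simple integrable $\Utor$-modules are given by Lusztig's character formula and Steinberg's tensor product theorem. In each level at least two, almost all of these modules are prime and imaginary.
\end{abstract}

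\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum toroidal algebra $\Utor$ was introduced by Ginzburg, Kapranov and Vasserot \cite{GKV}. It is obtained by writing Drinfeld's loop presentation for a cycle with $N$ vertices in place of a finite Dynkin diagram. When $q$ is not a root of unity, its simple integrable highest weight modules are classified by dominant monomials. They have $q$-characters in the sense of Frenkel and Reshetikhin \cite{FR}, and a fusion product $*$, see \cite{N01,H05}. Much less is known explicitly about them than about modules over quantum affine algebras.

The universal cover of the cycle is the diagram $A_\infty$. Hernandez \cite{H11} used this to define the \emph{folding map} $\phi\colon Y_{i,z}\mapsto Y_{i\bmod N,\,z}$, which sends $q$-characters of $\Uinf$-modules to virtual $q$-characters of $\Utor$-modules. He proved that Kirillov--Reshetikhin modules fold to simple modules, and conjectured that the folding of a simple $q$-character is always an actual $q$-character. Silberberg \cite{Sil} interpreted $\phi$ as a folding of cluster algebras in the category $\mathcal{C}_1$. This gave new simple modules with simple folding, and examples where the folding is not simple. Tang and Zhang \cite{TZ} recently proved Hernandez's conjecture, by showing that the multiplicities count summands in hyperbolic restrictions of intersection complexes. Their result leaves the following question.

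\begin{question}\label{question}
Which simple $\Utor$-modules occur in the folding of a given simple $\Uinf$-module, with which multiplicities, and what are their $q$-characters?
\end{question}

Throughout, $N\geq3$ and $\zeta$ is a primitive $N$-th root of unity. We let $n$ be the order of $\zeta^2$, so $n=N/2$ for even $N$ and $n=N$ for odd $N$. As usual, we only consider monomials in the variables $Y_{i,q^r}$ with $i\equiv r \bmod 2$, and their images under $\phi$. The \emph{level} of a simple module is the degree of its highest monomial. We set
\[
g_{a,b}=\phi\big(\chi_q(L(Y_{a+b,\,q^{a-b}}))\big),\qquad a,b\in\Z .
\]
These are the $q$-characters of the fundamental $\Utor$-modules, and $g_{a+n,b+n}=g_{a,b}$.

Let $W$ be the extended affine symmetric group of rank $k$, and let $\{c_w\}$ be the signed Kazhdan--Lusztig basis of $\Z W$. To two weakly increasing sequences $\alpha,\beta\in\{1,\dots,n\}^k$, extended by $\alpha_{j+k}=\alpha_j+n$ and $\beta_{j+k}=\beta_j+n$, we attach the linear map on $\Z W$ given by
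\begin{equation}\label{eq:psi}
\psi_{\alpha,\beta}(w)=\prod_{j=1}^k g_{\alpha_{w(j)},\beta_j}.
\end{equation}
Let $W_\alpha,W_\beta\subseteq W$ be their stabilizers. Our first result translates Question \ref{question} into a computation in $\Z W$.

\begin{theorem}\label{thm:introKL}
The $q$-characters of the simple $\Utor$-modules of level $k$ are the elements $\psi_{\alpha,\beta}(c_w)$ with $w$ minimal in $W_\alpha wW_\beta$. For all other $w$ we have $\psi_{\alpha,\beta}(c_w)=0$.

The folding of a simple $\Uinf$-module of level $k$ is $\psi_{\alpha,\beta}(x\,c_u\,y^{-1})$, where $\alpha,\beta$, the elements $x,y\in W$ and $u\in S_k$ are read from its highest monomial.
\end{theorem}

Affine Kazhdan--Lusztig polynomials are to be expected here. Quantum toroidal algebras are in Schur duality with double affine Hecke algebras \cite{VV96}, and the multiplicities for the latter are described by these polynomials \cite{AST,Vas}. We give a direct proof, which holds in every level and keeps track of the folding map.

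The main result of the paper concerns snake modules \cite{MY}. Let $P^+$ be the set of dominant weights $\lambda=(\lambda_1\geq\dots\geq\lambda_k)$ of $\mathfrak{gl}_k$. We call $\lambda$ \emph{restricted} if $\lambda_j-\lambda_{j+1}<n$ for $j<k$ and $0\leq\lambda_k<n$. Every $\lambda\in P^+$ is uniquely of the form $\lambda^0+n\lambda^1$ with $\lambda^0$ restricted and $\lambda^1\in P^+$. For $\lambda,\mu\in P^+$ we put
\[
m_{\lambda,\mu}=\prod_{j=1}^k Y_{\lambda_j-\mu_j,\;q^{\lambda_j+\mu_j+2(k-j)}},\qquad
S(\lambda,\mu)=L(m_{\lambda,\mu}),\qquad T(\lambda,\mu)=L(\phi(m_{\lambda,\mu})).
\]
The $S(\lambda,\mu)$ are the snake modules of level $k$ over $\Uinf$, and the $T(\lambda,\mu)$ are simple $\Utor$-modules. Let $R$ be the character ring of $GL_k$, with its basis of Schur functions $s_\lambda$. We define a bilinear map $\Theta$ on $R\times R$ by
\[
\Theta(s_\lambda,s_\mu)=\phi\big(\chi_q(S(\lambda,\mu))\big).
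\]
Finally, let $L_\zeta(\lambda)$ be the simple $\Uz$-module of highest weight $\lambda$. We write $s_\lambda=\sum_{\lambda'} d_{\lambda,\lambda'}\ch L_\zeta(\lambda')$ and $s_\xi s_\eta=\sum_\nu c^\nu_{\xi,\eta}s_\nu$.

\begin{theorem}\label{thm:main}
Let $\lambda,\mu\in P^+$.
\begin{enumerate}
\item If $\mu$ is restricted, then
\[
\chi_q(T(\lambda,\mu))=\Theta\big(\ch L_\zeta(\lambda),\,\ch L_\zeta(\mu)\big).
\]
The modules $T(\lambda,\mu)$ with $\mu$ restricted are pairwise non-isomorphic.
\item Every constituent of the folding of $S(\lambda,\mu)$ is of the form $T(\kappa+n\nu,\tau)$, with $\kappa,\tau$ restricted and $\nu\in P^+$. Its multiplicity is
\[
\sum_{\xi,\eta\in P^+} d_{\lambda,\,\kappa+n\xi}\;d_{\mu,\,\tau+n\eta}\;c^{\nu}_{\xi,\eta}.
\]
\end{enumerate}
\end{theorem}

We draw the following consequences.
\begin{enumerate}
\item The minimal affinization $S(\lambda,0)$ decomposes under folding exactly as the Weyl module of highest weight $\lambda$ decomposes at $\zeta$. So every decomposition number of $\Uz$ is a folding multiplicity.
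\item The folding of $S(\lambda,\mu)$ is simple if and only if the Weyl modules of highest weights $\lambda$ and $\mu$ are simple at $\zeta$ and one of $\lambda^1,\mu^1$ is constant. For constant $\lambda$ and $\mu$ we recover Hernandez's theorem on Kirillov--Reshetikhin modules.
\item Part 1 of the theorem applies to every simple $\Utor$-module whose spectral exponents are pairwise more than $n$ apart. These modules have density one in each level.
\end{enumerate}
Here a set of simple modules of level $k$ has \emph{density one} if its proportion among the modules with all spectral exponents in $[0,M]$ tends to $1$ as $M\to\infty$.

A simple module $L$ is \emph{imaginary} if $L*L$ is not simple. Nakajima gave a toroidal example \cite[Example 6.15]{N11}, and Silberberg proposed one for each even $N$. The Frobenius twist in Steinberg's theorem shows that such modules are the typical ones.

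\begin{theorem}\label{thm:imag}
Let $\mu$ be restricted. Then $T(\lambda,\mu)$ is prime, and it is imaginary if $\lambda_j-\lambda_{j+1}\geq n$ for some $j<k$. In particular, the prime imaginary simple $\Utor$-modules have density one in each level $k\geq2$.
\end{theorem}

\subsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} states the results of Nakajima, Xi and Lusztig that we use.
\item Section \ref{sec:inf} describes the fundamental and the simple $\Uinf$-modules.
\item Section \ref{sec:fold} constructs the $t$-deformed folding map.
\item Section \ref{sec:hecke} proves Theorem \ref{thm:introKL}.
\item Section \ref{sec:root} proves Theorem \ref{thm:main} and its consequences.
\item Section \ref{sec:imag} proves Theorem \ref{thm:imag}.
\item Section \ref{sec:further} explains what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Monomials and the folding map}

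We fix $q\in\mathbb{C}^*$, not a root of unity. We refer to \cite{H05,H11} for the algebras $\Uinf$ and $\Utor$ and for their simple integrable modules $L(m)$. From now on we write $Y_{i,r}$ for $Y_{i,q^r}$, where $i\in\Z$ or $i\in\Z/N\Z$, and we call $r$ the \emph{spectral exponent}. We put
\[
A_{i,r}=Y_{i,r-1}Y_{i,r+1}Y_{i-1,r}^{-1}Y_{i+1,r}^{-1}.
\]
As in \cite{Sil}, we omit the variables recording multiples of the null root, so that modules are considered up to one-dimensional twists. The $A_{i,r}$ are multiplicatively independent in both cases, so the omitted weights are determined by the highest weight.

It is convenient to use the coordinates
\[
y_{a,b}=Y_{a+b,\,a-b},\qquad a,b\in\Z,
\]
on the side of $\Uinf$. Let $\sigma$ be the shift $y_{a,b}\mapsto y_{a+n,b+n}$. Two variables have the same image under $\phi$ exactly when they are in the same $\sigma$-orbit. We say that $y_{a,b}$ and $y_{a',b'}$ \emph{cross} if $(a-a')(b-b')<0$.

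\subsection{Recollection on $(q,t)$-characters}

We define skew-symmetric bilinear forms on the two groups of monomials by
\begin{equation}\label{eq:gamma}
\begin{aligned}
\gamma(y_{a,b},y_{a',b'})&=\delta_{a,a'}\sgn(b-b')-\delta_{b,b'}\sgn(a-a'),\\
\gamma(\phi(m),\phi(m'))&=\sum_{l\in\Z}\gamma(m,\sigma^lm').
\end{aligned}
\end{equation}
These are the usual forms attached to the inverse quantum Cartan matrices, with the signs of \cite[Section 2]{FQ}. Both satisfy
\begin{equation}\label{eq:gammaA}
\gamma(A_{i,r},Y_{j,s})=2\delta_{i,j}(\delta_{r-s,1}-\delta_{r-s,-1}).
\end{equation}
We work with finite sums of series $m\sum_v p_vA^{-v}$, where $v\geq0$ and $p_v\in\Z[t^{\pm1/2}]$, and where only finitely many $v$ of each total degree occur. They form an algebra for the product $m\star m'=t^{\gamma(m,m')/2}mm'$. The bar involution fixes monomials, inverts $t^{1/2}$ and reverses products.

Let $m=Y_{i_1,r_1}\cdots Y_{i_k,r_k}$ with $r_1\geq\dots\geq r_k$.

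\begin{theorem}[Nakajima, Varagnolo--Vasserot]\label{thm:nak}
For $\Uinf$ and for $\Utor$, there are series $L_t(m)$ with the following properties.
\begin{enumerate}
\item The series $L_t(m)$ is bar-invariant, its highest term is $m$, and it specializes to $\chi_q(L(m))$ at $t=1$.
\item Let $M_t(m)$ be the product $L_t(Y_{i_1,r_1})\star\dots\star L_t(Y_{i_k,r_k})$, rescaled by a power of $t^{1/2}$ so that $m$ has coefficient $1$. Then $M_t(m)-L_t(m)$ is a finite combination of the $L_t(m')$ with $m'<m$, with coefficients in $t^{-1}\mathbb{N}[t^{-1}]$.
\item The coefficient of $Y_{i,r}A^{-v}$ in $L_t(Y_{i,r})$ is $\sum_j t^{\,j-\dim\mathfrak{M}}\dim H^j(\mathfrak{M})$, where $\mathfrak{M}$ is the corresponding graded quiver variety, which is smooth and projective.
\end{enumerate}
\end{theorem}

See \cite{N01,N04,VV03}, and \cite[Section 3]{N11} and \cite{KQ} for graphs which are not of Dynkin type. The case of $A_\infty$ is the coefficientwise limit of the finite type $A$ cases, by \cite[Proposition 3.11]{H11}.

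\subsection{The affine Hecke algebra}\label{sub:hecke}

Let $W=W_k$ be the group of bijections $w$ of $\Z$ such that $w(j+k)=w(j)+k$. It is generated by $\pi\colon j\mapsto j+1$ and the symmetric group $S_k$. For $k\geq 2$, the simple reflection $s_i$ exchanges $i+lk$ and $i+1+lk$ for all $l$. We write $\ell$ for the length, with $\ell(\pi)=0$, and $w_0$ for the longest element of $S_k$.

The Hecke algebra $\cH$ has a $\Z[t^{\pm1/2}]$-basis $\{H_w\}$. We have $H_xH_y=H_{xy}$ when lengths add, and $(H_{s_i}-t^{-1})(H_{s_i}+t)=0$. Its bar involution is given by $\overline{H_w}=H_{w^{-1}}^{-1}$. The element
\[
C_w=\sum_{x\leq w}(-t)^{\ell(x)-\ell(w)}P_{x,w}(t^2)H_x\;\in\;H_w+\sum_{x<w}t^{-1}\Z[t^{-1}]H_x
\]
is bar-invariant \cite{KL79}. We let $c_w\in\Z W$ be its value at $t=1$.

We extend every $a\in\Z^k$ to a sequence indexed by $\Z$ through $a_{j+k}=a_j+n$. The group $W$ acts on the right by $(aw)_j=a_{w(j)}$. Each orbit contains exactly one element of
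\[
\Lambda=\{\alpha\mid 1\leq\alpha_1\leq\dots\leq\alpha_k\leq n\}.
\]
The stabilizer $W_\alpha$ of $\alpha\in\Lambda$ is the finite group generated by the $s_i$ with $\alpha_i=\alpha_{i+1}$. We write $\ell_\alpha$ for the length of its longest element. For $a\in\alpha W$, let $w_a$ be the shortest element with $a=\alpha w_a$. It satisfies
\begin{equation}\label{eq:wa}
w_a(j)<w_a(j')\iff a_j<a_{j'},\ \text{ or }\ a_j=a_{j'}\text{ and }j<j'.
\end{equation}

Let $W^0=\{x\in W\mid x(1)<\dots<x(k)\}$. For $x,x'\in W^0$ we put
\[
p_{x',x}=(-1)^{\ell(x)-\ell(x')}P_{x'w_0,\,xw_0}(1).
\]

\begin{theorem}[Xi \cite{Xi}]\label{thm:xi}
Let $x,y\in W^0$, and suppose that $y(j+1)-y(j)\leq k$ for $1\leq j<k$. Then
\[
c_{xw_0y^{-1}}=\sum_{x',y'\in W^0}p_{x',x}\,p_{y',y}\;x'\,c_{w_0}\,y'^{-1}.
\]
\end{theorem}

This is \cite[Proposition 3.3 and Theorem 4.1]{Bla}, specialized at $t=1$ and transported by the anti-automorphism $w\mapsto(-1)^{\ell(w)}w^{-1}$ of $\Z W$.

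\subsection{The quantum group $\Uz$}

We identify $R$ with $\Z[z_1^{\pm1},\dots,z_k^{\pm1}]^{S_k}$, and let $\Fr$ be the endomorphism $z_j\mapsto z_j^n$. For $a_1\leq\dots\leq a_k$ we put
\[
\chi[a]=\det(z_i^{a_j})/\det(z_i^{j-1}).
\]
For $\lambda\in P^+$ we put $a^\lambda_j=\lambda_{k+1-j}+j-1$, so that $\chi[a^\lambda]=s_\lambda$.

\begin{theorem}\label{thm:lus}
Let $\lambda\in P^+$.
\begin{enumerate}
\item \emph{(Lusztig's character formula)} Write $a^\lambda=\alpha x$ with $\alpha\in\Lambda$ and $x=w_{a^\lambda}$. Then
\[
\ch L_\zeta(\lambda)=\sum_{x'\in W^0}p_{x',x}\,\chi[\alpha x'].
\]
\item \emph{(Steinberg's tensor product theorem)} We have $\ch L_\zeta(\lambda)=\ch L_\zeta(\lambda^0)\Fr(s_{\lambda^1})$.
\end{enumerate}
\end{theorem}

Part 1 is due to Kazhdan--Lusztig and Kashiwara--Tanisaki. In type $A$ it holds for all $n\geq2$ and all $\lambda$, see \cite{VV99,LT,Sch}. For part 2 see \cite{Lus89,Don,LT}.

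\section{The quantum group $\Uinf$}\label{sec:inf}

We put $F_{a,b}=L_t(y_{a,b})$. It is a sum of distinct monomials indexed by Young diagrams, each with coefficient $1$, so it does not depend on $t$. These elements satisfy the relations of a quantum matrix algebra. This is well known, and we give the proof in order to fix the signs.

\begin{proposition}\label{prop:rel}
If $y_{a,b}$ and $y_{a',b'}$ do not cross, then
\[
F_{a,b}\star F_{a',b'}=t^{\gamma(y_{a,b},y_{a',b'})}F_{a',b'}\star F_{a,b}.
\]
If $a<a'$ and $b<b'$, then
\[
F_{a',b}\star F_{a,b'}-F_{a,b'}\star F_{a',b}=(t^{-1}-t)F_{a,b}\star F_{a',b'}.
\]
\end{proposition}

\begin{proof}
We use the description of the product of two fundamental modules in type $A$, see \cite{CP,MY}. If the variables do not cross, the product is simple. Then $M_t=L_t$ by Theorem \ref{thm:nak}, and the first relation expresses the bar-invariance of this element.

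Let $a<a'$ and $b<b'$. The product of $L(y_{a',b})$ and $L(y_{a,b'})$ has two composition factors, of highest monomials $y_{a',b}y_{a,b'}$ and $y_{a,b}y_{a',b'}$. The $q$-character of the first has a single dominant monomial. In $F_{a',b}\star F_{a,b'}$, the monomial $y_{a,b}y_{a',b'}$ arises from $y_{a',b}$ and from the monomial $y_{a,b}y_{a',b'}y_{a',b}^{-1}$ of $F_{a,b'}$, which corresponds to a rectangular diagram. By \eqref{eq:gamma} its coefficient is $t^{-1}$. Hence
\[
L_t(y_{a',b}y_{a,b'})=F_{a',b}\star F_{a,b'}-t^{-1}F_{a,b}\star F_{a',b'},
\]
and the bar-invariance of this element is the second relation.
\end{proof}

The simple characters are given by the following classical formula, which goes back to Zelevinsky and Ginzburg, see \cite{CP,AS}. Our proof of Theorem \ref{thm:KL} also gives it in these conventions, if one replaces $W$ by $S_k$ and omits the folding.

\begin{theorem}\label{thm:inf}
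Let $a_1\leq\dots\leq a_k$ and $b_1\leq\dots\leq b_k$. Let $u\in S_k$ be minimal in its double coset under the stabilizers of $a$ and $b$ in $S_k$. Then
\[
\chi_q\Big(L\Big(\prod_{j=1}^ky_{a_{u(j)},b_j}\Big)\Big)=\sum_{u'\leq u}(-1)^{\ell(u)-\ell(u')}P_{u',u}(1)\prod_{j=1}^kF_{a_{u'(j)},b_j}.
\]
\end{theorem}

The monomial $m_{\lambda,\mu}$ equals $\prod_j y_{\lambda_j+k-j,\,-\mu_j-k+j}$, and its factors cross pairwise. This is the case $u=w_0$, so
\begin{equation}\label{eq:det}
\Theta(s_\lambda,s_\mu)=\det\big(g_{\lambda_i+k-i,\;-\mu_j-k+j}\big)_{1\leq i,j\leq k}.
\end{equation}

\section{Folding of $(q,t)$-characters}\label{sec:fold}

The map $\phi$ does not respect $(q,t)$-characters, and we correct it by a quadratic form. The correction is the shift that appears in hyperbolic localization, compare \cite[Theorem 1.4]{TZ}.

\begin{definition}
The \emph{twisted folding map} is the $\Z[t^{\pm1/2}]$-linear map, applied term by term, given on monomials by
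\[
\phi_t(m)=t^{\frac12\sum_{l>0}\gamma(m,\sigma^lm)}\,\phi(m).
\]
\end{definition}

It is well defined on our series, because $\phi$ preserves the total degree in the $A_{i,r}$. It is not multiplicative, but it is a twisted trace from which the product can be recovered.

\begin{lemma}\label{lem:trace}
Let $f_1,\dots,f_k$ be series on the side of $\Uinf$.
\begin{enumerate}
\item We have $\phi_t(f_1\star f_2\star\dots\star f_k)=\phi_t(f_2\star\dots\star f_k\star\sigma f_1)$.
\item Let $\nu\in\Z^k$. When all $\nu_j-\nu_{j+1}$ tend to $+\infty$, each coefficient of $\phi_t(\sigma^{\nu_1}f_1\star\dots\star\sigma^{\nu_k}f_k)$ is eventually equal to the corresponding coefficient of $\phi_t(f_1)\star\dots\star\phi_t(f_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coefficient involves finitely many tuples of monomials of the $f_j$. So we may assume that each $f_j$ is a monomial $m_j$. Put $m_{j+k}=\sigma m_j$. The definitions give
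\begin{equation}\label{eq:exp}
\phi_t(m_1\star\dots\star m_k)=t^{e/2}\phi(m_1\cdots m_k),\qquad e=\sum_{j<j'}\gamma(m_j,m_{j'}),
\end{equation}
where the sum is over pairs of integers, up to simultaneous translation by $k$. Shifting all indices by one does not change $e$, which proves part 1.

For part 2, take $1\leq j<j'\leq k$. The contribution of these two classes of indices to $e$ is
\[
\sum_{l\geq0}\gamma(m_j,\sigma^{l+\nu_{j'}-\nu_j}m_{j'})-\sum_{l<0}\gamma(m_j,\sigma^{l+\nu_{j'}-\nu_j}m_{j'}).
\]
By \eqref{eq:gamma}, this equals $\gamma(\phi(m_j),\phi(m_{j'}))$ when $\nu_j-\nu_{j'}$ is large. The pairs within the class of $j$ contribute the exponent of $\phi_t(m_j)$.
\end{proof}

\begin{proposition}\label{prop:fund}
We have $\phi_t(F_{a,b})=L_t(\phi(y_{a,b}))$.
\end{proposition}

\begin{proof}
For monomials $m=Y^wA^{-v}=Y^u$ and $m'=Y^{w'}A^{-v'}=Y^{u'}$ of type $A_\infty$, put
\[
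d(m,m')=\sum_{i,r}\big(v_{i,r}u'_{i,r-1}+w_{i,r}v'_{i,r-1}\big)=\sum_{i,r}\big(u_{i,r}v'_{i,r-1}+v_{i,r}w'_{i,r-1}\big).
\]
This is the rank of the usual three-term complex on a product of two graded quiver varieties, whose restriction to the diagonal computes the tangent bundle \cite{N04}. By \eqref{eq:gammaA},
\begin{equation}\label{eq:d}
\gamma(m,m')=\gamma(Y^w,Y^{w'})+2d(m',m)-2d(m,m').
\end{equation}

Let $\mathfrak{M}$ be a graded quiver variety for $\phi(y_{a,b})$. Let $\mathbb{C}^*$ act with weight $1$ on one arrow of the cycle and with weight $-1$ on its reverse. The fixed locus is the union of the graded quiver varieties of type $A_\infty$ for $y_{a,b}$ that lie over $\mathfrak{M}$, see \cite[Section 3]{TZ}. So it has one point for each monomial $m$ of $F_{a,b}$ with the given image under $\phi$.

At such a point, the tangent complex is the direct sum over $l\in\Z$ of the complexes attached to the pairs $(m,\sigma^lm)$. The weight on the $l$-th summand is a fixed nonzero multiple of $l$. After inverting the action if necessary, the numbers of positive and negative weights are
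\[
r^+(m)=\sum_{l>0}d(\sigma^lm,m),\qquad r^-(m)=\sum_{l>0}d(m,\sigma^lm).
\]
The Bia{\l}ynicki-Birula decomposition gives
\[
\sum_jt^{\,j-\dim\mathfrak{M}}\dim H^j(\mathfrak{M})=\sum_mt^{\,r^+(m)-r^-(m)}.
\]
Since $\gamma(y_{a,b},\sigma^ly_{a,b})=0$, equation \eqref{eq:d} shows that $r^+(m)-r^-(m)=\frac12\sum_{l>0}\gamma(m,\sigma^lm)$. We conclude by part 3 of Theorem \ref{thm:nak}.
\end{proof}

We now show that every standard $(q,t)$-character of $\Utor$, and also its image under the bar involution, is a twisted folding. For $a,b\in\Z^k$ we put
\[
[a|b]=\phi_t(F_{a_1,b_1}\star\dots\star F_{a_k,b_k}),\qquad m(a|b)=\prod_{j=1}^k\phi(y_{a_j,b_j}).
\]
The monomial $m(a|b)$ depends only on the orbit of $(a,b)$ under the diagonal action of $W$, and it determines this orbit. By \eqref{eq:exp}, its coefficient in $[a|b]$ is $t^{e(a|b)/2}$, where
\[
e(a|b)=\sum_{j<j'}\gamma(y_{a_j,b_j},y_{a_{j'},b_{j'}})
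\]
is summed over pairs of integers up to translation by $k$. We say that two positions $j,j'\in\Z$ cross if the corresponding variables do. We call $(a,b)$ \emph{descending} if $a_j>a_{j'}$ for all crossing positions $j<j'$, and \emph{ascending} if $a_j<a_{j'}$ for all of them.

\begin{proposition}\label{prop:std}
If $(a,b)$ is descending, then $[a|b]=t^{e(a|b)/2}M_t(m(a|b))$. If it is ascending, then $[a|b]=t^{e(a|b)/2}\,\overline{M_t(m(a|b))}$.
\end{proposition}

\begin{proof}
Suppose that $(a,b)$ and $(aw,bw)$ are both descending. We first show, by induction on $\ell(w)$, that $[a|b]$ and $[aw|bw]$ differ by a power of $t^{1/2}$. If $\ell(w)=0$, this is part 1 of Lemma \ref{lem:trace}. Otherwise, choose $i$ with $w^{-1}(i)>w^{-1}(i+1)$. After a rotation we may assume $1\leq i<k$. The entries at positions $i$ and $i+1$ appear in the opposite order in $(aw,bw)$, so they do not cross. Therefore $(as_i,bs_i)$ is descending, and $[as_i|bs_i]$ differs from $[a|b]$ by a power of $t$ by Proposition \ref{prop:rel}. Since $\ell(s_iw)<\ell(w)$, the induction applies.

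Next, permute the positions $1,\dots,k$ to get a pair $(a',b')$ with $a'_1-b'_1\geq\dots\geq a'_k-b'_k$. We claim that $(a'+n\nu,b'+n\nu)$ is descending when all $\nu_j-\nu_{j+1}$ are large. Positions that are congruent modulo $k$ never cross. Suppose that $j+lk$ and $j'+l'k$ cross, with $1\leq j<j'\leq k$. Then $(l+\nu_j)-(l'+\nu_{j'})$ is bounded in terms of $(a',b')$, so $l<l'$ and the position $j+lk$ comes first. Of two crossing variables, the one with the larger spectral exponent has the larger first index. This proves the claim.

All these pairs lie in the orbit of $(a,b)$. After rescaling so that $m(a|b)$ has coefficient $1$, the elements $[a'+n\nu\,|\,b'+n\nu]$ are thus all equal to $t^{-e(a|b)/2}[a|b]$. By Lemma \ref{lem:trace} and Proposition \ref{prop:fund}, they converge to $M_t(m(a|b))$.

In the ascending case, the same argument gives the product of the $L_t(\phi(y_{a_j,b_j}))$ in increasing order of spectral exponents. These factors are bar-invariant, so the rescaled product is $\overline{M_t(m(a|b))}$.
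\end{proof}

\section{Folding and the affine Hecke algebra}\label{sec:hecke}

Fix $\alpha,\beta\in\Lambda$. We use Deodhar's parabolic modules \cite{Deo}, indexed by sequences as in \cite{LT,VV99}. Let $\mathbb{M}_\alpha$ be the right $\cH$-module induced from the character $H_s\mapsto t^{-1}$ of the Hecke algebra of $W_\alpha$, with generator $\mathbf{e}_\alpha$. Let $\mathbb{M}'_\beta$ be the analogous left module for $W_\beta$, with generator $\mathbf{f}_\beta$. We put
\[
\mathbf{e}_a=\mathbf{e}_\alpha H_{w_a}\quad(a\in\alpha W),\qquad \mathbf{f}_b=H_{w_b}^{-1}\mathbf{f}_\beta\quad(b\in\beta W).
\]
These are bases of the two modules. We have $\mathbf{e}_aH_\pi=\mathbf{e}_{a\pi}$ and $H_\pi^{-1}\mathbf{f}_b=\mathbf{f}_{b\pi}$, and
\[
\mathbf{e}_aH_{s_i}=\begin{cases}\mathbf{e}_{as_i}&a_i<a_{i+1},\\ t^{-1}\mathbf{e}_a&a_i=a_{i+1},\\ \mathbf{e}_{as_i}+(t^{-1}-t)\mathbf{e}_a&a_i>a_{i+1},\end{cases}
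\qquad
H_{s_i}\mathbf{f}_b=\begin{cases}\mathbf{f}_{bs_i}&b_i>b_{i+1},\\ t^{-1}\mathbf{f}_b&b_i=b_{i+1},\\ \mathbf{f}_{bs_i}+(t^{-1}-t)\mathbf{f}_b&b_i<b_{i+1}.\end{cases}
\]
We define a bilinear pairing by $\langle\mathbf{e}_a,\mathbf{f}_b\rangle=[a|b]$.

\begin{lemma}\label{lem:bal}
We have $\langle\mathbf{e}h,\mathbf{f}\rangle=\langle\mathbf{e},h\mathbf{f}\rangle$ for all $\mathbf{e}\in\mathbb{M}_\alpha$, $\mathbf{f}\in\mathbb{M}'_\beta$ and $h\in\cH$.
\end{lemma}

\begin{proof}
For $h=H_\pi$ this is part 1 of Lemma \ref{lem:trace}. It remains to treat $h=H_{s_i}$ with $1\leq i<k$. By the quadratic relation, it suffices to take $\mathbf{e}=\mathbf{e}_a$ with $a_i\leq a_{i+1}$. The identity then involves two consecutive factors, and it holds before $\phi_t$ is applied. For integers $c<c'$ and $d<d'$, the six cases read as follows, with $\star$ omitted:
\begin{align*}
F_{c',d}F_{c,d'}&=F_{c,d'}F_{c',d}+(t^{-1}-t)F_{c,d}F_{c',d'},& t^{-1}F_{c,d}F_{c,d'}&=F_{c,d'}F_{c,d}+(t^{-1}-t)F_{c,d}F_{c,d'},\\
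F_{c',d}F_{c,d}&=t^{-1}F_{c,d}F_{c',d},& t^{-1}F_{c,d}F_{c,d}&=t^{-1}F_{c,d}F_{c,d},\\
F_{c',d'}F_{c,d}&=F_{c,d}F_{c',d'},& t^{-1}F_{c,d'}F_{c,d}&=F_{c,d}F_{c,d'}.
\end{align*}
They all follow from Proposition \ref{prop:rel}.
\end{proof}

We define a linear map on $\cH$ by
\[
\Psi(h)=t^{(\ell_\alpha-\ell_\beta)/2}\langle\mathbf{e}_\alpha h,\mathbf{f}_\beta\rangle.
\]
At $t=1$ it becomes the map $\psi_{\alpha,\beta}$ of \eqref{eq:psi}. By Lemma \ref{lem:bal},
\begin{equation}\label{eq:coset}
\Psi(H_sh)=t^{-1}\Psi(h)=\Psi(hH_{s'})\qquad\text{for simple reflections }s\in W_\alpha,\ s'\in W_\beta.
\end{equation}

\begin{proposition}\label{prop:psi}
If $w$ is minimal in $W_\alpha wW_\beta$, then $\Psi(H_w)=M_t(m(\alpha w|\beta))$. Moreover, $\Psi$ commutes with the bar involutions.
\end{proposition}

\begin{proof}
We have $\langle\mathbf{e}_\alpha H_w,\mathbf{f}_\beta\rangle=[a|\beta]$ with $a=\alpha w$. The pair $(a,\beta)$ is descending, because $\beta$ is weakly increasing on all of $\Z$. Let us compute $e(a|\beta)$. Up to translation, there are $\ell_\alpha$ pairs $j<j'$ with $a_j=a_{j'}$, and $\ell_\beta$ pairs with $\beta_j=\beta_{j'}$. A pair of both kinds contributes $0$. Any other pair of the first kind contributes $-1$. Any other pair of the second kind contributes $+1$, since $w(j)<w(j')$ by minimality of $w$. Thus $e(a|\beta)=\ell_\beta-\ell_\alpha$, and Proposition \ref{prop:std} gives the first claim.

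By Lemma \ref{lem:bal},
\[
\langle\mathbf{e}_\alpha\overline{H_w},\mathbf{f}_\beta\rangle=\langle\mathbf{e}_\alpha,H_{w^{-1}}^{-1}\mathbf{f}_\beta\rangle=[\alpha|\beta w^{-1}].
\]
The pair $(\alpha,\beta w^{-1})$ is ascending, and the same count gives $e(\alpha|\beta w^{-1})=\ell_\beta-\ell_\alpha$. Hence $\Psi(\overline{H_w})=\overline{\Psi(H_w)}$ by Proposition \ref{prop:std}. Every element of the double coset has a factorization $uwu'$, with $u\in W_\alpha$ and $u'\in W_\beta$, in which lengths add. So the general case follows from \eqref{eq:coset}.
\end{proof}

\begin{theorem}\label{thm:KL}
If $w$ is minimal in $W_\alpha wW_\beta$, then $\Psi(C_w)=L_t(m(\alpha w|\beta))$. Otherwise $\Psi(C_w)=0$.
\end{theorem}

\begin{proof}
Let $\mathcal{L}$ be the $\Z[t^{-1}]$-span of the toroidal $L_t(m)$. These are linearly independent and bar-invariant, so $t^{-1}\mathcal{L}$ contains no nonzero bar-invariant element. By Proposition \ref{prop:psi} and Theorem \ref{thm:nak}, we have $\Psi(H_w)\in L_t(m(\alpha w|\beta))+t^{-1}\mathcal{L}$ for minimal $w$. By \eqref{eq:coset}, we have $\Psi(H_w)\in t^{-1}\mathcal{L}$ for all other $w$. Now $\Psi(C_w)$ is bar-invariant and congruent to $\Psi(H_w)$ modulo $t^{-1}\mathcal{L}$, and both claims follow.
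\end{proof}

The toroidal dominant monomials of level $k$ correspond to the $W$-orbits of pairs $(a,b)$, hence to the triples $(\alpha,\beta,w)$ with $w$ minimal. So the specialization $t=1$ gives the first half of Theorem \ref{thm:introKL}. The second half is the next statement.

\begin{corollary}\label{cor:all}
Let $m=\prod_jy_{a_{u(j)},b_j}$, with $a,b,u$ as in Theorem \ref{thm:inf}. Write $a=\alpha x$ and $b=\beta y$, with $\alpha,\beta\in\Lambda$ and $x,y\in W$. Then
\[
\phi(\chi_q(L(m)))=\psi_{\alpha,\beta}(x\,c_u\,y^{-1}).
\]
For $w$ minimal in $W_\alpha wW_\beta$, the multiplicity of $L(m(\alpha w|\beta))$ in the folding of $L(m)$ is the coefficient of $c_w$ in $xc_uy^{-1}$. No other simple module occurs.
\end{corollary}

\begin{proof}
By the periodicity of the $g_{a,b}$, for all $x,y\in W$ we have
\begin{equation}\label{eq:xy}
\psi_{\alpha,\beta}(xy^{-1})=\prod_{j=1}^kg_{(\alpha x)_j,(\beta y)_j}.
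\end{equation}
Apply $\phi$ to Theorem \ref{thm:inf}, and then use Theorem \ref{thm:KL}.
\end{proof}

\section{Folding and $\Uz$}\label{sec:root}

We first observe that the Frobenius twist can be moved from one argument of $\Theta$ to the other.

\begin{lemma}\label{lem:frob}
For $f,h,p\in R$, we have $\Theta(\Fr(p)f,\,h)=\Theta(f,\,\Fr(p)h)$.
\end{lemma}

\begin{proof}
Let $\Delta=\prod_{i<j}(z_i-z_j)$. Let $\theta$ be the bilinear map on Laurent polynomials given by $\theta(z^a,z^c)=\prod_jg_{a_j,-c_j}$. By \eqref{eq:det}, we have $k!\,\Theta(f,h)=\theta(\Delta f,\Delta h)$. Since $g_{a+n,-c}=g_{a,-c-n}$, multiplication by $z_j^{\pm n}$ has the same effect on either argument of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $f\in R$, put $f^*=(z_1\cdots z_k)^{1-k}f(z_1^{-1},\dots,z_k^{-1})$. For $\mu\in P^+$, put $\mu^*_j=1-k-\mu_{k+1-j}$. The involution $f\mapsto f^*$ is duality followed by a twist by a power of the determinant. It sends $s_\mu$ to $s_{\mu^*}$ and $\ch L_\zeta(\mu)$ to $\ch L_\zeta(\mu^*)$.

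Assume that $\mu$ is restricted. Let $a=a^\lambda$ and $b=a^{\mu^*}$, so that $b_j=-\mu_j-k+j$ for $1\leq j\leq k$. Put $x=w_a$ and $y=w_b$, and write $a=\alpha x$ and $b=\beta y$ with $\alpha,\beta\in\Lambda$. Both $a$ and $b$ are strictly increasing on $\{1,\dots,k\}$, so $x,y\in W^0$. With $w=xw_0y^{-1}$ we have
\[
\phi(m_{\lambda,\mu})=m(aw_0|b)=m(\alpha w|\beta).
\]

\emph{Step 1: the element $w$ is minimal in $W_\alpha wW_\beta$.} Let $s_i\in W_\beta$. Write $y^{-1}(i)=j+lk$ and $y^{-1}(i+1)=j'+l'k$, with $1\leq j,j'\leq k$. Then $b_j+ln=b_{j'}+l'n$, and $j+lk<j'+l'k$ by \eqref{eq:wa}. Since $b_1<\dots<b_k$, this forces $l<l'$ and $j>j'$. Hence
\[
w(i)=x(k+1-j)+lk<x(k+1-j')+l'k=w(i+1),
\]
that is, $ws_i>w$. The same argument for $w^{-1}=yw_0x^{-1}$ gives $s_iw>w$ for $s_i\in W_\alpha$. By Theorem \ref{thm:KL}, it follows that $\chi_q(T(\lambda,\mu))=\psi_{\alpha,\beta}(c_w)$.

\emph{Step 2: Theorem \ref{thm:xi} applies.} Let $1\leq j<k$. As $\mu$ is restricted, we have $b_{j+1}\leq b_j+n=b_{j+k}$. Since $j+1<j+k$, the rule \eqref{eq:wa} gives $y(j+1)<y(j+k)=y(j)+k$.

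\emph{Step 3: the character formula.} For $x',y'\in W^0$, the sequences $\alpha x'$ and $\beta y'$ are weakly increasing on $\{1,\dots,k\}$. By \eqref{eq:xy} and \eqref{eq:det},
\[
\psi_{\alpha,\beta}(x'c_{w_0}y'^{-1})=\det\big(g_{(\alpha x')_{k+1-i},\,(\beta y')_j}\big)=\Theta\big(\chi[\alpha x'],\,\chi[\beta y']^*\big).
\]
Both sides vanish if one of the two sequences has a repeated entry. Theorem \ref{thm:xi} now gives
\[
\chi_q(T(\lambda,\mu))=\Theta\Big(\sum_{x'}p_{x',x}\,\chi[\alpha x'],\ \Big(\sum_{y'}p_{y',y}\,\chi[\beta y']\Big)^*\Big).
\]
By Theorem \ref{thm:lus}, the two arguments are $\ch L_\zeta(\lambda)$ and $(\ch L_\zeta(\mu^*))^*=\ch L_\zeta(\mu)$.

The spectral exponents $\lambda_j+\mu_j+2(k-j)$ are strictly decreasing in $j$. So the monomial $\phi(m_{\lambda,\mu})$ determines each $\lambda_j+\mu_j$, and each $\mu_j$ modulo $n$. A restricted weight is determined by its residues. Thus $\phi(m_{\lambda,\mu})$ determines $\mu$ and $\lambda$, and part 1 is proved.

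\emph{Step 4: the multiplicities.} Let $\kappa,\tau$ be restricted and $\xi,\eta\in P^+$. By Steinberg's theorem, Lemma \ref{lem:frob} and part 1,
\begin{align*}
\Theta\big(\ch L_\zeta(\kappa+n\xi),\,\ch L_\zeta(\tau+n\eta)\big)&=\Theta\big(\Fr(s_\xi s_\eta)\ch L_\zeta(\kappa),\,\ch L_\zeta(\tau)\big)\\
&=\sum_\nu c^\nu_{\xi,\eta}\,\chi_q(T(\kappa+n\nu,\tau)).
\end{align*}
Part 2 follows by expanding both arguments of $\Theta(s_\lambda,s_\mu)$ in simple characters.
\end{proof}

\begin{corollary}
Let $\lambda,\mu\in P^+$.
\begin{enumerate}
\item We have $\phi(\chi_q(S(\lambda,0)))=\sum_{\lambda'}d_{\lambda,\lambda'}\,\chi_q(T(\lambda',0))$.
\item The folding of $S(\lambda,\mu)$ is simple if and only if $s_\lambda=\ch L_\zeta(\lambda)$, $s_\mu=\ch L_\zeta(\mu)$, and one of $\lambda^1,\mu^1$ is constant.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from part 1 of Theorem \ref{thm:main}. For the second, all terms in part 2 of the theorem are nonnegative, and $s_\xi s_\eta$ is a single Schur function exactly when $\xi$ or $\eta$ is constant.
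\end{proof}

\begin{corollary}\label{cor:dense}
Let $m$ be a toroidal dominant monomial whose spectral exponents $r_1\geq\dots\geq r_k$ satisfy $r_j-r_{j+1}>n$ for all $j<k$. Then $L(m)=T(\lambda,\mu)$ with $\mu$ restricted. If $r_j-r_{j+1}>2n$, then $\lambda_j-\lambda_{j+1}\geq n$.
\end{corollary}

\begin{proof}
Lift the factors of $m$ to variables $y_{a_j,b_j}$ with $a_j-b_j=r_j$. We may choose the lifts so that $-n<b_k\leq0$ and $1\leq b_{j+1}-b_j\leq n$. Then $a_j-a_{j+1}\geq r_j-r_{j+1}-n$. Take $\lambda_j=a_j-k+j$ and $\mu_j=-b_j-k+j$.
\end{proof}

There are $n$ toroidal variables for each spectral exponent. So the number of dominant monomials of level $k$ with exponents in $[0,M]$ grows like $(nM)^k/k!$, while only $O(M^{k-1})$ of them have two exponents at distance at most $2n$. The modules with all gaps larger than $2n$ therefore have density one.

\begin{example}
Let $N=4$ and $k=2$, so that $n=2$. On the right-hand sides below, $L(\cdot)$ denotes a toroidal module. From $s_{(2,0)}=\ch L_\zeta(2,0)+\ch L_\zeta(1,1)$ we obtain
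\[
\phi(\chi_q(L(Y_{2,4}Y_{0,0})))=\chi_q(L(Y_{2,4}Y_{0,0}))+\chi_q(L(Y_{1,3}Y_{1,1})).
\]
For $\lambda=\mu=(3,0)$ the Weyl modules are simple, but $\lambda^1=\mu^1=(1,0)$. From $s_{(1,0)}^2=s_{(2,0)}+s_{(1,1)}$ we obtain
\[
\phi(\chi_q(L(Y_{0,8}Y_{0,0})))=\chi_q(L(Y_{0,8}Y_{0,0}))+\chi_q(L(Y_{2,6}Y_{2,2})).
\]
\end{example}

\section{Imaginary modules}\label{sec:imag}

Let $\mathcal{K}$ be the ring spanned by the simple toroidal $q$-characters. It is the polynomial ring in the distinct $g_{a,b}$. By Theorem \ref{thm:KL}, a simple character of level $k$ is homogeneous of degree $k$. A product of simple characters is a nonnegative combination of simple characters \cite{H05}. We let $\mathcal{I}_k\subseteq\mathcal{K}$ be the ideal generated by the minors of size $k+1$ of the matrix $(g_{a,b})_{a,b\in\Z}$.

\begin{proposition}\label{prop:ideal}
The ideal $\mathcal{I}_k$ is spanned by $q$-characters of simple modules.
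\end{proposition}

\begin{proof}
Fix a degree $d>k$ and work in $W_d$. Let $J\subseteq\Z W_d$ be the two-sided ideal generated by $\epsilon=\sum_{u\in S_{k+1}}(-1)^{\ell(u)}u$. By \eqref{eq:xy}, the part of $\mathcal{I}_k$ of degree $d$ is $\sum_{\alpha,\beta}\psi_{\alpha,\beta}(J)$. By Theorem \ref{thm:KL}, it is enough to show that $J$ is spanned by elements $c_w$.

Let $D$ be the set of $w\in W_d$ that are decreasing on some set of $k+1$ integers. Such integers are necessarily distinct modulo $d$. By the description of the order on two-sided cells in affine type $A$ \cite{Lus85,Shi}, the $c_w$ with $w\in D$ span a two-sided ideal. This ideal contains $\epsilon$, hence $J$.

Conversely, we show by induction on the length that $c_w\in J$ for $w\in D$. Let $w$ be decreasing on $j_1<\dots<j_{k+1}$, and choose $y\in W_d$ with $y(i)=j_i$ for $1\leq i\leq k+1$. Every term of $wy\epsilon y^{-1}$ other than $w$ is obtained from $w$ by successively exchanging two values that form an inversion. So it is shorter than $w$. Thus $wy\epsilon y^{-1}\in J$ is the sum of $c_w$ and a combination of $c_{w'}$ with $\ell(w')<\ell(w)$. These $w'$ lie in $D$ by the previous paragraph, and we conclude that $c_w\in J$.
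\end{proof}

\begin{lemma}\label{lem:ev}
There is a ring homomorphism $\mathrm{ev}_k$ from $\mathcal{K}$ to an integral domain which vanishes on $\mathcal{I}_k$ and is injective in each degree $d\leq k$.
\end{lemma}

\begin{proof}
Take indeterminates $u_{s,a}$, $v_{s,b}$ and $z_s^{\pm1}$, for $1\leq s\leq k$ and $1\leq a,b\leq n$. Extend them by $u_{s,a+n}=z_su_{s,a}$ and $v_{s,b+n}=z_s^{-1}v_{s,b}$. Put $\mathrm{ev}_k(g_{a,b})=\sum_su_{s,a}v_{s,b}$. This matrix has rank at most $k$, so $\mathrm{ev}_k$ vanishes on $\mathcal{I}_k$.

Let $d\leq k$. The part of $\mathrm{ev}_k(\prod_{j=1}^dg_{a_j,b_j})$ that is linear in each of the families $u_{1,\bullet},\dots,u_{d,\bullet}$ is
\[
\sum_{w\in S_d}\prod_{s=1}^du_{s,a_{w(s)}}v_{s,b_{w(s)}}.
\]
The product $u_{s,a}v_{s,b}$ determines $g_{a,b}$. So distinct monomials of $\mathcal{K}$ give nonzero sums with disjoint supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imag}]
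By Theorem \ref{thm:main} and \eqref{eq:det}, the character of $T(\lambda,\mu)$ is a combination of minors of size $k$. It is therefore killed by $\mathrm{ev}_{k-1}$. By Lemma \ref{lem:ev}, it cannot be a product of two simple characters of levels less than $k$. So $T(\lambda,\mu)$ is prime.

For a matrix of rank at most $k$, the minors of size $k$ satisfy $\Delta_{A,B}\Delta_{A',B'}=\Delta_{A,B'}\Delta_{A',B}$. The minors of size $k+1$ of a generic matrix generate a prime ideal, with torsion-free quotient over $\Z$ \cite{BV}. Hence this identity holds modulo that ideal, and we get
\[
\Theta(f,h)\,\Theta(f',h')\equiv\Theta(f,h')\,\Theta(f',h)\pmod{\mathcal{I}_k}\qquad\text{for all } f,f',h,h'\in R.
\]
Now put $\xi=\lambda^1$, $p=\Fr(s_\xi)$, $f=\ch L_\zeta(\lambda^0)$ and $h=\ch L_\zeta(\mu)$. Using Theorem \ref{thm:main} and Lemma \ref{lem:frob}, we compute modulo $\mathcal{I}_k$:
\begin{align*}
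\chi_q(T(\lambda,\mu))^2&=\Theta(pf,h)\,\Theta(f,ph)\equiv\Theta(pf,ph)\,\Theta(f,h)\\
&=\sum_\nu c^\nu_{\xi,\xi}\;\chi_q(T(\lambda^0+n\nu,\mu))\,\chi_q(T(\lambda^0,\mu)).
\end{align*}
By Proposition \ref{prop:ideal}, the simple characters outside $\mathcal{I}_k$ form a basis of $\mathcal{K}/\mathcal{I}_k$. Each product on the last line is a nonnegative combination of them, and it is nonzero in $\mathcal{K}/\mathcal{I}_k$ by Lemma \ref{lem:ev}. So $T(\lambda,\mu)*T(\lambda,\mu)$ has at least $\sum_\nu c^\nu_{\xi,\xi}$ composition factors. If $\lambda_j-\lambda_{j+1}\geq n$ for some $j$, then $\xi$ is not constant and this number is at least $2$.

The density statement follows from Corollary \ref{cor:dense} and the count after it.
\end{proof}

\section{Further remarks and perspectives}\label{sec:further}

All our results are identities of characters. We do not construct a functor from $\Uz$-modules to $\Utor$-modules. Lemma \ref{lem:frob} suggests the form that such a functor should take.

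\begin{question}
Is $\Theta$ induced by a biexact functor on pairs of $\Uz$-modules which is balanced over the Frobenius pullbacks of representations of $GL_k$?
\end{question}

Corollary \ref{cor:all} covers every simple module, but the description by a quantum group at a root of unity is limited to the modules $T(\lambda,\mu)$. These come from the lowest two-sided cell of $W$. For the other cells we have no analogue of Theorem \ref{thm:main}. Likewise, Theorem \ref{thm:imag} is a sufficient condition for a module to be imaginary, and not a classification. In particular, it does not decide whether every real simple module is a cluster monomial.

Finally, our method needs a cycle in the Dynkin diagram. The affine diagrams of types $D$ and $E$ are trees, so they have no nontrivial connected covering (compare \cite{Sil}). We do not know whether roots of unity play a similar role for their toroidal algebras.

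\end{document}
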